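\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\gl}{\mathfrak{gl}_2}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{\bf Remark}
\newtheorem{definition}[equation]{\bf Definition}

\begin{document}

\begin{center}
{\LARGE\bf Instantons on hypercomplex manifolds\\[2mm]
and Hilbert schemes of Hopf surfaces}
\end{center}
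\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A strong HKT-manifold is a hyperhermitian manifold whose three Bismut
connections coincide and have closed torsion. Moraru and Verbitsky proved
that instanton moduli spaces on compact hypercomplex 4-manifolds are strong
HKT. We extend their theorem to all dimensions, under a condition which is
empty in dimension 4 and cannot be omitted in any higher dimension. We then
determine a series of compact moduli spaces of $PU(r)$-instantons on Hopf
surfaces. They are bimeromorphic, and in an explicit range biholomorphic, to
Hilbert schemes of $m$ points on a Hopf surface, and their Bismut holonomy is
$Sp(m-1)$. This gives, in every dimension $4m\geq 8$, compact strong
HKT-manifolds which are not locally products of hyperk\"ahler manifolds and
Lie groups, confirming a suggestion of Witten.
\end{abstract}

\tableofcontents

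\section{Introduction}

\subsection{Instanton moduli and their geometric structures}

A moduli space of instantons tends to reproduce the geometry of the manifold
on which the instantons live. Over a K3 surface or a 4-torus it is
hyperk\"ahler, and Verbitsky \cite{V} proved the same over compact
hyperk\"ahler manifolds of any dimension. Without a K\"ahler metric, torsion
appears. L\"ubke and Teleman \cite{LT} showed that moduli spaces of stable
bundles on Gauduchon manifolds carry Hermitian metrics with closed torsion.
Hitchin \cite{H} treated bi-Hermitian 4-manifolds, and Moraru and Verbitsky
\cite{MV} proved that instanton moduli spaces on compact hypercomplex
4-manifolds are strong HKT. Proofs by reduction were given in \cite{C,BCG},
and the symmetries of these spaces were studied in \cite{W,P}.

The theorem of \cite{MV} leaves two questions, both with well-known answers
in the hyperk\"ahler case. The first is whether it holds in higher dimension.
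The second is which strong HKT-manifolds it produces, and whether any of them
are compact and new. The model for the second question is the Hilbert scheme
of points on a K3 surface \cite{Be}. We address both.

\subsection{Strong HKT-structures and Bismut holonomy}

\begin{definition}
The {\bf Bismut connection} of a Hermitian manifold is its unique Hermitian
connection with skew-symmetric torsion. Up to a conventional sign, the
torsion is $d^c\omega$. A hyperhermitian manifold $(M,I,J,K,g)$ is {\bf HKT}
if $I,J,K$ have the same Bismut connection, and {\bf strong HKT} if moreover
its torsion is closed. Two $g$-Hermitian complex structures form a
{\bf bi-Hermitian} pair if their torsions are closed and opposite.
\end{definition}

We use the following results of Brienza, Fino, Grantcharov and Verbitsky.

\begin{theorem}\label{BFGV}
Let $M$ be a compact connected strong HKT-manifold of dimension $4m$.

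(i) If $M$ is not hyperk\"ahler, it has a non-zero Bismut-parallel vector
field. In particular, its Bismut holonomy lies in $Sp(m-1)$.

(ii) If the torsion is Bismut-parallel, the universal cover of $M$ is the
product of a compact hyperk\"ahler manifold and a Bismut-flat Lie group.
\end{theorem}
\begin{proof}
See \cite{BFGV}, sections 2 and 3.
\end{proof}

As recorded in \cite{BS}, the compact strong HKT-manifolds whose structure is
known are all locally products as in (ii). Witten (\cite{W}, sections 1.4
and 8) observed that a discrete flux and a suitable instanton number make the
moduli space on $(S^3/\Z_r)\times S^1$ smooth and compact. He suggested that
such spaces might be the first examples of a different kind.

\begin{definition}
A 2-form on a hypercomplex manifold $X$ is {\bf invariant} if it has type
$(1,1)$ for $I$, $J$ and $K$. An {\bf instanton}, or hyperholomorphic
connection, is a connection with invariant curvature. In dimension 4,
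invariant means anti-self-dual.
\end{definition}

Let $X$ be compact and connected, and let $P$ be a principal bundle on $X$
with compact connected semisimple structure group $G$. Our gauge
transformations take values in the universal cover of $G$; for $G=PU(r)$ they
are those of determinant one. A connection is irreducible if its stabilizer
is the centre. Gauge classes of irreducible instantons form a real analytic
space, and $\M=\M(P)$ denotes its smooth locus. In dimension 4 this is the
whole space (Remark \ref{smooth}).

Our first result concerns manifolds of arbitrary dimension. We write
$\Omega=\omega_J+\sqrt{-1}\,\omega_K$ and $\partial_J=J^{-1}\bar\partial J$,
where $\partial,\bar\partial$ refer to $I$.

\begin{theorem}\label{mainA}
Let $X$ be a compact connected hypercomplex manifold of dimension $4n$. If
$n\geq2$, assume that some hyperhermitian metric on $X$ satisfies
\begin{equation}\label{star}
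\partial\partial_J\bigl(\Omega^{n-2}\wedge\bar\Omega^{n}\bigr)=0 .
\end{equation}
Then $\M$ has a natural hypercomplex structure. For every hyperhermitian
Gauduchon metric $g$ on $X$, the $L^2$ metric on $\M$ is strong HKT, and it
is hyperk\"ahler if $g$ is balanced.

For each $n\geq2$ there is a compact strong HKT-manifold of dimension $4n$,
with an $SU(2)$-bundle, such that $\M$ has a component of dimension one.
\end{theorem}
\begin{proof}
See section \ref{sec:moduli}.
\end{proof}

\begin{remark}
The case $n=1$ is the theorem of \cite{MV}. The last assertion shows that its
verbatim generalization is false. Condition \eqref{star} does not require an
HKT-metric. Suppose that the Obata holonomy lies in $SL(n,\HH)$, so that
$\varphi\,\Omega^n$ is closed for a positive function $\varphi$. Then
$\varphi^{1/(2n-2)}g$ satisfies \eqref{star} for {\em any} hyperhermitian $g$
if $n=2$, and for any HKT-metric $g$ (that is, $\partial\Omega=0$) if $n>2$.
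\end{remark}

We now turn to compact moduli spaces. Fix $\lambda\in\C$ with $|\lambda|>1$,
and put
\[
S_k=\Gamma_k\backslash\HH^*,\qquad
\Gamma_k=\{\gamma\in\C^*\mid\gamma^k\in\lambda^{\Z}\},\qquad k\geq1 .
\]
This Hopf surface is diffeomorphic to $(S^3/\Z_k)\times S^1$. It has a strong
HKT-structure and one further complex structure $I_0$, for which it is a
principal bundle over $\PP^1$ with fibre $E=\C^*/\lambda^\Z$ (section
\ref{sec:hopf}). The Hilbert scheme, or Douady space, of $m$ points on
$(S_k,I_0)$ is denoted $S_k^{[m]}$. A $PU(r)$-bundle $P$ on $S_k$ has an
{\bf instanton number} $c_2(\mathfrak g_P\otimes\C)/2r$, where
$\mathfrak g_P$ is the adjoint bundle, and a {\bf flux} $w_2(P)[E]\in\Z_r$.
The homology class of $E$ has order $k$, so the flux can be a unit only if
$r$ divides $k$.

\begin{theorem}\label{mainB}
Let $0<m<r$ be integers and let $w\in\Z_r$ be a unit. Define $b$ by
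$0<b\leq r/2$ and $bw=\pm1$ in $\Z_r$. On $X=S_{rk}$ there is a unique
$PU(r)$-bundle with flux $w$ and instanton number $m/r$. Its moduli space
$\M$ has the following properties.

(i) It is a non-empty, compact, connected strong HKT-manifold of dimension
$4m$. With the complex structure induced by $I_0$, it is bimeromorphic to
$S_k^{[m]}$, and biholomorphic to $S_k^{[m]}$ if $mb<r$.

(ii) The holonomy group and the restricted holonomy group of its
HKT-connection are both equal to $Sp(m-1)$.

(iii) If $m\geq2$, its universal cover is not a product of two hyperhermitian
manifolds of positive dimension, and its torsion is not parallel.
\end{theorem}
\begin{proof}
See section \ref{sec:hilb} for (i) and section \ref{sec:hol} for (ii) and
(iii).
\end{proof}

Taking $w=1$ and $r>m$ gives an analogue of Beauville's theorem.

\begin{corollary}
For all $k\geq1$ and $m\geq2$, the smooth manifold $S_k^{[m]}$ admits a
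strong HKT-structure with holonomy $Sp(m-1)$ which is not locally a product
of a hyperk\"ahler manifold and a Bismut-flat Lie group. \hfill$\square$
\end{corollary}

\begin{remark}
The holonomy is the largest allowed by Theorem \ref{BFGV}. According to
\cite{BeM}, invariant strong HKT-metrics on compact homogeneous hypercomplex
manifolds have parallel torsion, so no finite cover of these examples is
homogeneous. The complex structure of the Hilbert scheme is not one of those
in the hypercomplex structure; it forms a bi-Hermitian pair with each of
them. We obtain neither simply connected examples nor (4,4)-structures.
\end{remark}

The proof of (i) adapts Bridgeland's Fourier--Mukai method for projective
elliptic surfaces \cite{Br}. Twisted transforms on non-K\"ahler elliptic
surfaces were used earlier in \cite{BM}. For (ii) we read off the holonomy
from a holomorphic bundle which goes back to Bismut \cite{Bi} and is central
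in \cite{GJS}.

\section{Hypercomplex structures and Hopf surfaces}

\subsection{Hyperhermitian metrics}\label{sec:hh}

Let $(X,I,J,K,g)$ be hyperhermitian of dimension $4n$. A complex structure
$L$ acts on 1-forms by $La=-a\circ L$, and multiplicatively on all forms. We
set $d^c_L=LdL^{-1}$ and $\omega_L=g(L\cdot,\cdot)$, and write $\Lambda_L$
for contraction with $\omega_L$. The Lee form is defined by
$d{*\omega_L}=\theta\wedge*\omega_L$. From $*a=La\wedge*\omega_L$ one gets
\begin{equation}\label{lee}
d^c_L{*\omega_L}=*\theta,\qquad
-\Lambda_L\,dLa=d^*a+\langle\theta,a\rangle .
\end{equation}
We need three standard facts, all found in \cite{FG}, section 2.

(a) The form $\theta$ is the same for $L=I,J,K$. The metric is {\em balanced}
if $\theta=0$ and {\em Gauduchon} if $d^*\theta=0$. On a compact manifold,
every conformal class contains a Gauduchon metric.

(b) Let $a$ be a real 1-form with $(1,0)$-part $\alpha$. Then $da$ is
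invariant if and only if $\partial\alpha=0$ and
$\partial_J\alpha=\partial J\bar\alpha$. Note that
$\partial J\bar\alpha=J\,\overline{\partial_J\alpha}$ for every $\alpha$.

(c) Let $n\geq2$, and let $\eta$ be a $(2,0)$-form with $J\bar\eta=\eta$ and
$\eta\perp\Omega$. Then
$\eta\wedge\eta\wedge\Omega^{n-2}\wedge\bar\Omega^n=-c_n|\eta|^2\,{\rm vol}$
for a constant $c_n>0$.

These statements and \eqref{lee} extend to forms with values in a real vector
bundle with a metric connection: use an orthonormal frame which is parallel
at the given point.

\subsection{Hopf surfaces and a holomorphic extension}\label{sec:hopf}

Give the group $\HH^*$ the bi-invariant metric $|dy|^2/|y|^2$. For
$v\in T_y\HH^*=\HH$ put
\[
Iv=yiy^{-1}v,\quad Jv=yjy^{-1}v,\quad K=IJ,\qquad I_0v=iv .
\]
The structures $I,J,K$ are left-invariant. They are integrable, because
inversion carries them to constant left multiplications. The structure $I_0$
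is right-invariant. All four descend to $S_k$ and define the same
orientation. The Bismut connection of $I,J,K$ is the flat connection for
which left-invariant fields are parallel, and that of $I_0$ has the opposite
torsion. The Lee forms are $\theta=d\log|y|^2$ and $-\theta$, and they are
coclosed. Right multiplication by $Sp(1)$ preserves the metric and $I_0$, and
rotates $I,J,K$.

The complex surface $S=(S_k,I_0)$ is $(\C^2-\{0\})/\Gamma_k$. The principal
$E$-bundle $\pi:S\to\PP^1$ is trivial over the two standard charts. Its
transition function is $k\tau$, where $\tau:\C^*\to E$ is the quotient map
and $E$ is written additively. We recall that $b_2(S)=0$, $\chi(\OO_S)=0$,
$K_S=\pi^*\OO(-2)$, and
\begin{equation}\label{hodge}
H^0(\Omega^1_S)=H^0(\Omega^2_S)=0,\qquad H^1(\Omega^2_S)\cong\C,\qquad
H^0(T_S)=\gl ,
\end{equation}
where $\gl$ is the complex Lie algebra of linear vector fields. Since
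$b_2=0$, every vector bundle has degree zero on the fibres, and the fibres
are the only irreducible curves.

\begin{lemma}[\cite{Bi}; see also \cite{GJS}]\label{Q}
Let $(M,I_0,g)$ be Hermitian with closed Bismut torsion $-H$, and let
$\nabla$ be the metric connection with torsion $H$. Then $\nabla^{0,1}$ is a
holomorphic structure on $\Q_M=TM\otimes\C$, and projection to $T^{1,0}M$
gives a holomorphic exact sequence
\[
0\to\Omega^1_M\to\Q_M\to T_M\to0 .
\]
Up to a universal non-zero factor, its class is the image of
$[H^{2,1}]\in H^1(\Omega^2_M)$ in $H^1(\Omega_M^1\otimes\Omega^1_M)$.
\end{lemma}
\begin{proof}
Let $\nabla^-$ be the Bismut connection. As $dH=0$, the curvatures satisfy
$R(u,v,u',v')=R^-(u',v',u,v)$, so $R$ has type $(1,1)$. The identity
$\nabla_uv=\nabla^-_vu+[u,v]$ shows that the projection is holomorphic. The
parallel metric identifies its kernel with $\Omega^1_M$. For $u$ of type
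$(0,1)$ and $v,v'$ of type $(1,0)$, we have $g(\nabla_uv,v')=H(u,v,v')$,
which gives the class.
\end{proof}

For a Hopf surface $S$ the bundle $\Q_S$ is trivial. By \eqref{hodge} the
sequence does not split, so its class $\eta_S$ spans $H^1(\Omega^2_S)$.

\section{Instanton moduli spaces}\label{sec:moduli}

\subsection{The hypercomplex structure}

Let $X$ satisfy the hypothesis of Theorem \ref{mainA}, let $g$ be
hyperhermitian and Gauduchon, and let $A$ be an irreducible instanton. We fix
an invariant inner product on $\mathfrak g$ and write $(\ ,\ )$ for $L^2$
products. On $\mathfrak g_P$-valued 1-forms consider the operator of
\cite{LT,MV},
\[
D_Aa=d_A^*a+\langle\theta,a\rangle=-\Lambda_L\,d_ALa\qquad(L=I,J,K).
\]
Since $d^*\theta=0$, we have $(D_Ad_A\xi,\xi)=\|d_A\xi\|^2$. Thus $D_Ad_A$ is
injective, and it is invertible because it has index zero. The Zariski
tangent space $\{a\mid d_Aa\text{ is invariant}\}/\operatorname{im}d_A$ is
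therefore identified with
\[
\mathcal H_A=\{a\mid d_Aa\text{ is invariant and }D_Aa=0\}.
\]
The $L^2$ metric $\tilde g$ on $\M$ is the restriction of $(\ ,\ )$ to
$\mathcal H_A$.

\begin{remark}\label{smooth}
For $n=1$ the self-dual part of $d_ALd_A\xi$ is
$-\frac12(D_Ad_A\xi)\,\omega_L$. Taking $L=I,J,K$, we see that $d_A^+$ is
surjective. Hence every irreducible instanton is a smooth point.
\end{remark}

The next lemma is where the dimension matters. Its proof is modelled on the
$\partial\partial_J$-lemmas of \cite{GLV}.

\begin{lemma}\label{quat}
The space $\mathcal H_A$ is preserved by $I,J,K$ and is independent of $g$.
\end{lemma}
\begin{proof}
The equation $\Lambda_Ld_ALa=0$ depends only on the conformal class. We first
define $\mathcal H_A$ using a metric which satisfies \eqref{star}, or any
hyperhermitian metric if $n=1$. Let $a\in\mathcal H_A$, and put
$\alpha=a^{1,0}$ and $\beta=J\bar\alpha=(Ja)^{1,0}$. By (b),
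\[
\partial\alpha=0,\qquad\partial_J\beta=0,\qquad
\eta:=\partial_J\alpha=\partial\beta,\qquad J\bar\eta=\eta .
\]
As $\eta=(d_AJa)^{2,0}$, the equation $\Lambda_Jd_AJa=0$ says that the
pointwise Hermitian product of $\eta$ and $\Omega$ has zero real part. This
product is real, because both forms are fixed by the antilinear isometry
$\gamma\mapsto J\bar\gamma$. Hence $\eta\perp\Omega$. If $n=1$, this gives
$\eta=0$. If $n\geq2$, observe that
\[
\partial\partial_J\langle\alpha\wedge\beta\rangle
=\partial\langle\eta\wedge\beta\rangle=\langle\eta\wedge\eta\rangle .
\]
Multiply by $\Omega^{n-2}\wedge\bar\Omega^n$ and integrate by parts twice.
The integral vanishes by \eqref{star}, so $\eta=0$ by (c).

Conversely, $\partial\alpha=\partial\beta=0$ implies $a\in\mathcal H_A$, by
(b) and the formula for $(d_AJa)^{2,0}$. These two equations are preserved by
$I$, which multiplies $\alpha$ and $\beta$ by constants, and by $J$, which
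sends $(\alpha,\beta)$ to $(\beta,-\alpha)$.

In particular $d_ALa$ is invariant for $a\in\mathcal H_A$, and so it is
orthogonal to $\omega_L$ for every hyperhermitian metric. Our $\mathcal H_A$
is thus contained in the space defined by any other metric. Both represent
the same quotient, so they are equal.
\end{proof}

We obtain almost complex structures $\tilde La=La$ on $\M$. They satisfy the
quaternionic relations, and $\tilde g$ is Hermitian for each of them.

Over a chart of $\M$, choose a smooth family $A_t$ of representatives. There
is a unique connection $\mathbb A=A_t+\sum\phi_i\,dt^i$ on the product of the
chart with $X$ such that $\partial A/\partial t^i-d_A\phi_i\in\mathcal H_A$.
Let $\mathbb F$ be its curvature. For $u\in T\M$, the form
$a(u)=\iota_u\mathbb F|_X$ is the representative of $u$ in $\mathcal H_A$.

\begin{lemma}\label{integrable}
Each $\tilde L$ is integrable, and $\mathbb F$ has type $(1,1)$ for
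$(\tilde L,L)$.
\end{lemma}
\begin{proof}
Let $u,v$ be vector fields of type $(1,0)$ on $\M$. By the Bianchi identity,
\[
c:=\nabla^{\mathbb A}_ua(v)-\nabla^{\mathbb A}_va(u)
=a([u,v])-d_A\mathbb F(u,v).
\]
The first expression gives $Lc=\sqrt{-1}\,c$, and the second gives
$\Lambda_Ld_Ac=0$. Hence $D_Ac=0$. As $D_Ad_A$ is injective,
$\mathbb F(u,v)=0$. Then $a([u,v])=c$, so $[u,v]$ has type $(1,0)$. The mixed
component of $\mathbb F$ has type $(1,1)$ by the definition of $\tilde L$,
and the component along $X$ is invariant.
\end{proof}

\subsection{The HKT-metric}

As in \cite{BCG,W}, we express the torsion through the characteristic form
$p=\langle\mathbb F\wedge\mathbb F\rangle$. This is a globally defined closed
form on $\M\times X$, of type $(2,2)$ for every $(\tilde L,L)$. For
$u,v\in T\M$,
\[
\iota_v\iota_up|_X=2\langle\mathbb F(u,v),F_A\rangle
-2\langle a(u)\wedge a(v)\rangle .
\]
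Since $\Lambda_LF_A=0$, the Hermitian form of $(\tilde g,\tilde L)$ is the
fibre integral $\tilde\omega_L=-\frac12\int_Xp\wedge*\omega_L$. Fibre
integration commutes with $d$ and $d^c$, and $d^cp=0$. By \eqref{lee},
\begin{equation}\label{torsion}
d^c_{\tilde L}\tilde\omega_L=-\frac12\int_Xp\wedge*\theta .
\end{equation}
The right side is independent of $L$. It is closed because $d{*\theta}=0$,
and it vanishes if $\theta=0$. This proves the first part of Theorem
\ref{mainA}.

We also need Hitchin's theorem. We include a proof, since our structure group
will be $PU(r)$.

\begin{proposition}[\cite{H,BCG}]\label{hitchin}
If $X=S_k$, then $I_0$ induces a complex structure $\tilde I_0$ on $\M$, and
$(\tilde g,\tilde L,\tilde I_0)$ is bi-Hermitian for $L=I,J,K$.
\end{proposition}
\begin{proof}
The slice defined by $I_0$ is
$\{a\mid d_A^+a=0,\ d_A^*a=\langle\theta,a\rangle\}$. Its equations can be
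written $(d_Aa)^{0,2}=0$ and
$\Lambda_{I_0}d_Aa=\Lambda_{I_0}d_AI_0a=0$, so it is preserved by $I_0$. The
arguments above give a complex structure $\tilde I_0$, a metric, a connection
$\mathbb A^-$ and a form $p^-$. They satisfy \eqref{torsion} with $-\theta$
in place of $\theta$.

The two representatives of $u\in T\M$ are related by
$a^-(u)=a(u)+d_A\xi(u)$. The metrics agree, because
\[
\|a^-\|^2-\|a\|^2=(d_A\xi,a+a^-)=(\xi,\langle\theta,d_A\xi\rangle)=0 .
\]
Regard $\xi$ as a 1-form along $\M$, so that $\mathbb A^-=\mathbb A-\xi$.
Then $p-p^-=d\sigma$, where $\sigma$ is
$\langle\xi\wedge(\mathbb F+\mathbb F^-)\rangle$ plus a term cubic in $\xi$.
The cubic term has no component along $X$. Hence the 2-form
$\int_X\sigma\wedge*\theta$ is a multiple of the skew part of
\[
\bigl(\xi(u),\langle\theta,a(v)+a^-(v)\rangle\bigr)
=\bigl(\xi(u),d_A^*(a^-(v)-a(v))\bigr)=\bigl(d_A\xi(u),d_A\xi(v)\bigr).
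\]
This expression is symmetric. So $\int_Xp\wedge*\theta=\int_Xp^-\wedge*\theta$,
and the torsions are opposite.
\end{proof}

\subsection{A counterexample}

Let $n\geq2$ and $S=\HH^*/2^\Z$, and let $X'$ be the product of $S\times S$
with a flat hyperk\"ahler torus of dimension $4n-8$. The map
$\sigma(y_1,y_2,t)=(y_2,-y_1,t)$ generates a free action of $\Z_4$ which
preserves the product strong HKT-structure. Put $X=X'/\Z_4$. Write
$\mathbf i,\mathbf j$ for the usual quaternions, identify $SU(2)$ with
$Sp(1)$, and set
\[
\vartheta=\mathbf i\,(d\log|y_1|-d\log|y_2|).
\]
Lift $\sigma$ to the trivial $SU(2)$-bundle by means of $\mathbf j$. The flat
connections $A=s\vartheta$ descend to $X$. For small $s>0$ they are
irreducible and pairwise inequivalent.

On $(X',I)$ the complexified adjoint bundle is $\OO\oplus N\oplus N^{-1}$,
where $N$ is a product of non-trivial unitary flat line bundles on the two
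Hopf factors. Such a line bundle on $S$ has $h^0=h^2=\chi=0$, hence no
cohomology. By the K\"unneth formula, $H^1(X,\mathfrak g_P\otimes\C)$ is the
$\sigma$-anti-invariant part of $H^1(X',\OO)$, which is spanned by
$\vartheta^{0,1}$. So if $d_Aa$ is invariant, then
\[
a=c_1\vartheta+c_2I\vartheta+d_A\xi_1+Id_A\xi_2
\]
with real constants $c_i$ and real sections $\xi_i$. By \eqref{lee}, the
traces of $dI\vartheta$ on the two Hopf factors are non-zero and opposite. In
particular $\Lambda_IdI\vartheta=0$, and $\Lambda_Id_Aa=0$ forces $\xi_2=0$.
The form $dI\vartheta$ is not invariant, so $c_2=0$. The Zariski tangent
space is therefore the tangent line to our family. This completes the proof
of Theorem \ref{mainA}. \hfill$\square$

\section{Stable twisted bundles and Hilbert schemes}\label{sec:hilb}

From now on $m,r,b$ are as in Theorem \ref{mainB}, $Y=S_k$ and $X=S_{rk}$.
All complex analytic notions refer to $I_0$ and $\tilde I_0$. The fibre of
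either surface over $z\in\PP^1$ is written $E_z$.

\subsection{A twisted Fourier--Mukai transform}

We recall some facts on elliptic curves (\cite{A}; \cite{Br}, section 3). A
stable bundle of given coprime rank and degree is determined by its
determinant. There is a bundle $\K$ on $E\times E$ whose restriction $\K^x$
to $E\times\{x\}$ is stable of rank $b$, with determinant
$\OO([x]+(r-1)[0])$. Its restrictions $\K_y$ to $\{y\}\times E$ run once
through the stable bundles of rank $b$ and some degree $e$. It is the kernel
of an autoequivalence of the derived category, with inverse kernel $\K^*[1]$.
The transform of $\OO_E$ is a stable bundle of rank $r$ and some degree $-f$.
Since the transform preserves $\chi(\OO_E,\OO_y)=1$,
\begin{equation}\label{bezout}
re+fb=1 .
\end{equation}

Over the two charts of $\PP^1$, pull $\K$ back to bundles
$\K_{(0)},\K_{(1)}$ on $Y\times_{\PP^1}X$. Translating a bundle of degree $r$
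by $s\in E$ changes the point $x$ which defines its determinant by $rs$. The
transition functions of $Y$ and $X$ are $k\tau$ and $rk\tau$. So, on the
overlap, $\K_{(0)}$ and $\K_{(1)}$ have isomorphic simple restrictions to the
fibres of the projection to $X$. Consequently
\[
\K_{(1)}\cong\K_{(0)}\otimes N
\]
for a line bundle $N$ on $\pi^{-1}(\C^*)\subset X$. Restriction to
$\{y\}\times E$ shows that $N$ has degree zero on the fibres.

\begin{definition}
A {\bf twisted sheaf} on $X$ is a pair of coherent sheaves $\E_0,\E_1$ on the
parts of $X$ over the two charts, together with an isomorphism
$\E_1\cong\E_0\otimes N$ on the overlap. It is a {\bf twisted bundle} if the
$\E_i$ are locally free.
\end{definition}

The fibre degree of a twisted bundle is well defined. Local homomorphisms
between two twisted sheaves form an ordinary sheaf, and a twisted bundle has
an ordinary projectivization. For a sheaf $\mathcal F$ on $Y$ and a twisted
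sheaf $\E$ on $X$, the formulas
\[
\Phi^j\mathcal F=R^j{\rm pr}_{X*}({\rm pr}_Y^*\mathcal F\otimes\K_{(i)}),
\qquad
\Psi^j\E=R^j{\rm pr}_{Y*}({\rm pr}_X^*\E_i\otimes\K_{(i)}^*)
\]
define twisted sheaves on $X$ and ordinary sheaves on $Y$, for $j=0,1$.

Over each chart, the two convolutions of $\K_{(i)}$ with $\K_{(i)}^*$ are
concentrated in degree one. Restriction to the diagonal and the trace
identify them with $\OO_\Delta\otimes H^1(E,\OO)$. These identifications
glue, since $N$ cancels on the diagonal and translations act trivially on
$H^1(E,\OO)$. Base change and the projection formula then give the usual
inversion formulas:
\begin{equation}\label{inversion}
\begin{aligned}
\Phi^1\mathcal F=0\ &\Longrightarrow\ \Psi^1\Phi^0\mathcal F\cong\mathcal F,\\
\Psi^0\E=0\ &\Longrightarrow\ \Phi^0\Psi^1\E\cong\E\ \text{ and }\
\Phi^1\Psi^1\E=0 .
\end{aligned}
\end{equation}

For a line bundle $B$ on $Y$ we have $\Phi^1B=0$, and $V_B=\Phi^0B$ is a
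twisted bundle of rank $r$. It is stable of degree $-f$ on every fibre. Put
$V=V_{\OO_Y}$. For any twisted bundle $\E$ of rank $r$, set
\[
\delta(\E)=-\tfrac12\chi(\End\E)=\tfrac12c_2(\End\E).
\]

\begin{lemma}\label{basic}
Let $\E$ be a twisted bundle of rank $r$.

(i) Its fibre degree is $-f$, and it has no twisted subsheaf of rank strictly
between $0$ and $r$. In particular, it is simple.

(ii) $H^2(\End_0\E)=H^2(\End_0\E(-E_z))=0$ and $h^1(\End_0\E)=2\delta(\E)$.
Thus $\delta(\E)\geq0$. Also $\delta(V_B)=0$.

(iii) Let $0\to\E'\to\E\to F\to0$ be exact, where $F$ is an iterated
extension of vector bundles on fibres, of total rank $s$ and total degree
$t$. Then $\E'$ is a twisted bundle and $\delta(\E')=\delta(\E)+rt+fs$.
\end{lemma}
\begin{proof}
(i) Let $\mathcal S$ be a torsion-free twisted sheaf of rank $s$, with degree
$t$ on a general fibre. The ordinary sheaf $V^*\otimes\mathcal S$ has fibre
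degree zero, so $rt+fs=0$. By \eqref{bezout}, $r$ divides $s$. An
endomorphism of $\E$ has constant eigenvalues. Subtracting one of them gives
an endomorphism whose kernel has positive rank, hence rank $r$.

(ii) The bundles $K_X^{-1}$ and $K_X^{-1}(-E_z)$ have non-zero sections, so
the vanishing follows from simplicity and Serre duality. The bundle
$\End_0V_B$ has no cohomology on any fibre, so its Euler characteristic is
zero.

(iii) The sheaf $F$ has homological dimension one, so $\E'$ is locally free.
Both $\chi(\E^*\otimes F)$ and $\chi(\E'^*\otimes F)$ equal $rt+fs$. As
$b_2(X)=0$, Riemann--Roch gives
$\chi(\E'^*\otimes\E)=\chi(\E^*\otimes\E')$. Tensoring the sequence with
$\E^*$ and with $\E'^*$ now yields
$\chi(\End\E')=\chi(\End\E)-2(rt+fs)$.
\end{proof}

\subsection{From subschemes to instantons}

Let $U\subset Y^{[m]}$ be the Zariski open set of subschemes $Z$ such that
\[
b\cdot{\rm length}(Z\cap E_z)<r\quad\text{for all }z .
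\]
It is non-empty and connected, and it equals $Y^{[m]}$ if $mb<r$.

The ideal sheaf $\I_Z$ is flat over $\PP^1$. Its restriction to $E_z$ maps
onto $\OO(-D)$, where $D=Z\cap E_z$, with kernel of finite length. So
\[
H^1(\I_Z|_{E_z}\otimes\K^x)=H^1(\K^x(-D)),
\]
and this vanishes for all $x$ exactly when $b\deg D<r$. By cohomology and
base change, $\Phi^1\I_Z=0$ if and only if $Z\in U$. In that case
$\E_Z=\Phi^0\I_Z$ is a twisted bundle of rank $r$. The universal ideal sheaf
is flat over $U\times\PP^1$ by the fibrewise criterion, so the $\E_Z$ form a
holomorphic family. We have an exact sequence
\begin{equation}\label{seq}
0\to\E_Z\to V\to\Phi^0\OO_Z\to0 ,
\end{equation}
whose last term is an iterated extension of $m$ bundles $\K_y$. By Lemma
\ref{basic} and \eqref{bezout},
\[
\delta(\E_Z)=m,\qquad
\det\E_Z\cong\mathcal D:=\det V\otimes\pi^*\OO(-bm).
\]

Let $P$ be the $PU(r)$-bundle underlying the projective bundles $\PP(\E_Z)$.
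It has instanton number $m/r$ and flux $-f=\pm w$. Passing to the conjugate
bundle changes the sign of the flux and does not change $\M$. To see that
these invariants determine $P$, we use Woodward's classification \cite{Wo}. A
$PU(r)$-bundle on a closed oriented 4-manifold is determined by $w_2$ and
$c_2(\mathfrak g_P\otimes\C)$, and the latter is congruent modulo $2r$ to
$1-r$ times the (Pontryagin) square of $w_2$. The group $H^2(X,\Z_r)$ has
order $r^2$, and the classes with zero flux are the multiples $j[E]$ of the
Poincar\'e dual of a fibre. Adding $j[E]$ to $w_2$ changes $m$ by $\pm jw$
modulo $r$. So $w$ and $m$ determine $w_2$, and it suffices to study our
bundle $P$.

We now apply the Kobayashi--Hitchin correspondence on Gauduchon manifolds
(\cite{LT}, and \cite{LT2} for principal bundles). Fix the smooth twisted
bundle underlying $\E_Z$, with the holomorphic structure $\mathcal D$ on its
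determinant. The correspondence identifies $(\M,\tilde I_0)$, as a complex
space, with the moduli space of holomorphic structures on this bundle which
induce $\mathcal D$ and whose projectivization is stable, modulo
automorphisms of determinant one. Its tangent space at $\E$ is
$H^1(\End_0\E)$.

By Lemma \ref{basic}(i), stability is automatic, since there are no
subsheaves to test, and every instanton on $P$ is irreducible. Any
isomorphism between two of these holomorphic structures has constant
determinant, so it can be rescaled to have determinant one. Thus $\M$ is a
manifold of complex dimension $2m$, and $Z\mapsto\E_Z$ is a holomorphic map
$U\to\M$. It is injective by \eqref{inversion}, and is therefore an open
embedding.

Finally, $\M$ is compact, as in \cite{W}. A bubble in Uhlenbeck's theorem
carries instanton number at least $1$, whereas $m/r<1$. So every sequence of
instantons has a subsequence which converges modulo gauge, and the limit is
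irreducible.

\subsection{From instantons to subschemes}

Call $\E\in\M$ {\em special} if some restriction $\E|_{E_z}$ has a subbundle
of slope greater than $e/b$. On such a fibre,
$\Hom(\K_y,\E|_{E_z})\neq0$ for all $y$, by Riemann--Roch. On any other fibre
this happens for only finitely many $y$, because $\K_y$ must then be a
Jordan--H\"older factor of the first Harder--Narasimhan piece. By
semicontinuity and the proper mapping theorem, the special bundles form a
closed analytic subset of $\M$.

\begin{lemma}\label{image}
The image of $U$ is the set of non-special bundles.
\end{lemma}
\begin{proof}
We have $\chi(\K_y,\E|_{E_z})=-1$, and the fibre of $\Psi^1\E$ at $y$ is
${\rm Ext}^1(\K_y,\E|_{E_z})$. For $\E=\E_Z$ we know that $\Psi^1\E=\I_Z$.
Hence $\Hom(\K_y,\E|_{E_z})=0$ for $y\notin Z$, and $\E_Z$ is not special.

Conversely, let $\E$ be non-special. The analytic set
\[
\Sigma=\{y\in Y\mid\Hom(\K_y,\E|_{E_{\pi(y)}})\neq0\}
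\]
meets every fibre in a finite set. The fibres are the only curves on $Y$, so
$\Sigma$ is finite. Locally on $Y$, the sheaves $\Psi^0\E$ and $\Psi^1\E$ are
the kernel and cokernel of a map of vector bundles which is pointwise
injective outside $\Sigma$. So $\Psi^0\E=0$, and $\Psi^1\E$ has homological
dimension at most one and is invertible outside $\Sigma$. It is therefore
torsion-free, and $\Psi^1\E=\I_Z\otimes B$ for a finite subscheme $Z$ and a
line bundle $B$.

By \eqref{inversion}, there is a sequence like \eqref{seq} with $\E$ and
$V_B$ in place of $\E_Z$ and $V$. Lemma \ref{basic} shows that $Z$ has length
$\delta(\E)=m$. Then $\det\E\cong\mathcal D$ gives $\det V_B\cong\det V$. So
the stable bundles $V_B|_{E_z}$ and $V|_{E_z}$ are isomorphic, and $B$ is
trivial on every fibre. Thus $B=\pi^*\OO(j)$ and
$\det V_B=\det V\otimes\pi^*\OO(rj)$, which forces $j=0$. Finally
$\Phi^1\I_Z=0$ by \eqref{inversion}. Hence $Z\in U$ and $\E\cong\E_Z$.
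\end{proof}

\begin{lemma}\label{special}
The special locus has codimension at least two at each of its points. It is
empty if $mb<r$.
\end{lemma}
\begin{proof}
Suppose that the first Harder--Narasimhan piece of $\E|_{E_z}$ has rank $s$
and degree $t$, with $t/s>e/b$. By \eqref{bezout},
\[
b(rt+fs)=r(bt-es)+s>r .
\]
Apply Lemma \ref{basic}(iii) to the quotient of $\E|_{E_z}$ by this piece. We
get $0\leq\delta(\E')=m-(rt+fs)$, and so $mb>r$.

By Lemma \ref{basic}(ii), the map $H^1(\End_0\E)\to H^1(\End_0\E|_{E_z})$ is
onto. The restrictions to fibres, tensored with line bundles of degree zero,
therefore form a complete family of bundles on $E$, locally over
$\M\times\PP^1\times{\rm Pic}^0E$. In a complete family on an elliptic curve,
the Harder--Narasimhan stratum with ranks $r_i$ and decreasing slopes $\mu_i$
has codimension $\sum_{i<j}r_ir_j(\mu_i-\mu_j)$ (\cite{LP}, chapter 15). The
terms with $i=1$ add up to $rt+fs>r/b\geq2$. So the pairs $(\E,z)$ in
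question have codimension at least three in $\M\times\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(i)]
The two lemmas show that $U$ is dense in $\M$, so $\M$ is connected. They
also give $\M=Y^{[m]}$ if $mb<r$. In general, the condition
\[
H^0(Y\times_{\PP^1}X,\ \I_Z\otimes\K\otimes\E^*)\neq0
\]
defines a closed analytic subset of $Y^{[m]}\times\M$, by semicontinuity. For
$Z\in U$ it reads $\Hom(\E,\E_Z)\neq0$. A non-zero map is injective by Lemma
\ref{basic}(i), and is then an isomorphism because the determinants agree. So
over $U$ this set is the graph of our embedding. The closure of the graph is
therefore analytic, and defines a bimeromorphic map. The strong HKT-structure
is provided by Theorem \ref{mainA}.
\end{proof}

\section{Holonomy of the moduli spaces}\label{sec:hol}

For $m=1$ we have $\M\cong Y$, and (ii) follows from Theorem \ref{BFGV}.
Assume $m\geq2$. Then $r\geq3$ and $2b<r$. The fundamental group is a
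bimeromorphic invariant, so
\[
\pi_1(\M)=\pi_1(Y^{[m]})=H_1(Y,\Z)\cong\Z\oplus\Z_k
\]
by \cite{Be}, section 6. In particular $b_1(\M)=1$, and $\M$ is not
hyperk\"ahler.

\subsection{The holomorphic bundle of the Bismut connection}

Let $\nabla$ be the HKT-connection of $\M$, and $H$ its torsion. By
Proposition \ref{hitchin} and Lemma \ref{Q}, it makes $\Q=T\M\otimes\C$ a
holomorphic bundle on $(\M,\tilde I_0)$. Parallel sections and parallel
endomorphisms of $\Q$ are holomorphic. Theorem \ref{BFGV} gives a parallel
vector field $v\neq0$, and hence a parallel orthogonal splitting
\[
\Q=\Q_0\oplus\Q',\qquad
\Q_0=\langle v,\tilde Iv,\tilde Jv,\tilde Kv\rangle\cong\OO^4 .
\]

Let $Y^\circ\subset Y^m$ consist of the tuples of distinct points, no three
of which lie in one fibre. Its complement has codimension two, so holomorphic
functions and tensors on $Y^\circ$ extend to $Y^m$. Since $2b<r$, there is a
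natural map $\rho:Y^\circ\to U\subset\M$. It is a covering of its image, with
group the symmetric group $\mathfrak S_m$, and it is meromorphic on $Y^m$. On
fundamental groups it induces the sum map $\pi_1(Y)^m\to H_1(Y,\Z)$, which is
onto.

\begin{lemma}\label{trivial}
The bundle $\rho^*\Q$ is holomorphically trivial. Projection to the tangent
bundle gives an $\mathfrak S_m$-equivariant isomorphism
\[
R:=H^0(Y^\circ,\rho^*\Q)\cong H^0(Y^m,T_{Y^m})=\gl\otimes\C^m .
\]
\end{lemma}
\begin{proof}
Resolve the indeterminacy of $\rho$ by a modification of $Y^m$ which is an
isomorphism over $Y^\circ$. Pull $H^{2,1}$ back to the resolution and push it
forward to $Y^m$. This gives a $\bar\partial$-closed current extending
$\rho^*H^{2,1}$. So $\rho^*[H^{2,1}]$ is the restriction of a class in
$H^1(\Omega^2_{Y^m})$, which we may average over $\mathfrak S_m$. By
\eqref{hodge} and the K\"unneth formula, the averaged class is
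$c\sum_i{\rm pr}_i^*\eta_Y$ for some $c\in\C$.

If $c=0$, then $\rho^*\Q\cong T_{Y^\circ}\oplus\Omega^1_{Y^\circ}$. There are
no holomorphic 1-forms on $Y^\circ$, so every section of this bundle pairs to
zero with every section of its dual. This contradicts the presence of the
trivial summand $\rho^*\Q_0$. Hence $c\neq0$, and
$\rho^*\Q\cong\bigoplus{\rm pr}_i^*\Q_Y$ is trivial. The map from $R$ to
$\gl\otimes\C^m$ is injective, again because there are no holomorphic
1-forms, and both spaces have dimension $4m$.
\end{proof}

The right action of $Sp(1)$ on $X$ lifts to $P$ up to gauge transformations.
As $Sp(1)$ is simply connected, it acts on $\M$. Our constructions are
natural, so this action preserves $\tilde g$, $\tilde I_0$ and $\nabla$, and
rotates $\tilde I,\tilde J,\tilde K$. In particular it is non-trivial. Its
generators lift to $\mathfrak S_m$-invariant holomorphic vector fields on
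$Y^\circ$, and so define an embedding $\mathfrak{sp}(1)\subset\gl$. Under
Lemma \ref{trivial}, their Lie derivatives act on $R=\gl\otimes\C^m$ by the
adjoint action on the first factor. The invariant complex subspaces of $\gl$
have dimensions $0,1,3,4$.

Let $\mathsf H\subset Sp(m-1)$ be the closure of the restricted holonomy
group of $\nabla$.

\begin{lemma}\label{isotypic}
The representation of $\mathsf H$ on a fibre of $\Q'$ is isotypic.
\end{lemma}
\begin{proof}
The full holonomy group permutes the finitely many isotypic components. So
the orthogonal projection onto one of them is a parallel, hence holomorphic,
endomorphism of $\Q$ over a finite cover of $\M$. Pull it back to a connected
finite cover of $Y^\circ$. Holomorphic functions on this cover are constant,
since the symmetric functions of their values on the sheets are constant. By
Lemma \ref{trivial}, the projection is a constant matrix, so it descends to
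$Y^\circ$. As $\pi_1(Y^\circ)\to\pi_1(\M)$ is onto, our component defines a
parallel subbundle $\mathcal U\subset\Q'$ on $\M$ itself.

Holomorphic direct summands of $\Q$ give $\mathfrak S_m$-submodules of $R$.
Write $\C^m=\C\oplus{\rm St}$, with ${\rm St}$ irreducible and non-trivial.
The summand $\Q_0$ gives $\gl\otimes\C$, so $\Q'$ gives
$\gl\otimes{\rm St}$. Thus $\mathcal U$ gives $\mathfrak a\otimes{\rm St}$
for a non-zero subspace $\mathfrak a\subset\gl$.

The bundle $\Q_0$ is generated by all the holomorphic sections of $\Q$, so
$Sp(1)$ preserves $\Q_0$ and $\Q'$. Being connected, it preserves
$\mathcal U$. Hence $\dim\mathfrak a$ is $1$, $3$ or $4$. On the other hand,
$\tilde I,\tilde J,\tilde K$ preserve $\mathcal U$, and their action on $R$
commutes with $\mathfrak S_m$. So $\mathfrak a$ is a module over
$\HH\otimes\C\cong M_2(\C)$, and has even dimension. Therefore
$\mathfrak a=\gl$ and $\mathcal U=\Q'$.
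\end{proof}

\subsection{A rational curve and the holonomy group}

Let $W\subset\Q$ be the $\sqrt{-1}$-eigenbundle of $\tilde I$, and put
$W'=W\cap\Q'$. Both carry parallel symplectic forms, and $\tilde J$ gives a
holomorphic isomorphism $\Q\cong W\oplus W$.

\begin{proof}[Proof of Theorem \ref{mainB}(ii)]
Choose $m-1$ points of $Y$ in distinct fibres. The subschemes with this
support and with length two at the first point form a curve
$\ell\cong\PP^1$ in $U$. Near $\ell$, the Hilbert scheme is isomorphic to a
neighbourhood of the zero section in $T^*\PP^1\times\C^{2m-2}$. So
\[
T_\M|_\ell\cong\Omega^1_\M|_\ell\cong\OO(2)\oplus\OO(-2)\oplus\OO^{2m-2}.
\]
Lemma \ref{Q} gives $1\leq h^0(\Q|_\ell(-2))\leq2$ and
$h^0(\Q|_\ell(-1))\leq4$. As $\Q\cong W\oplus W$, it follows that
$h^0(W|_\ell(-2))=1$ and $h^0(W|_\ell(-1))\leq2$. So the only positive
summand of $W|_\ell$ is one copy of $\OO(2)$. By self-duality,
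\[
W'|_\ell\cong\OO(2)\oplus\OO(-2)\oplus\OO^{2m-4}.
\]

Since $\ell$ is simply connected, $W'|_\ell$ is associated with a holomorphic
principal $\mathsf H^\C$-bundle. By Grothendieck's theorem \cite{G}, this
principal bundle is induced from $\OO(1)$ by a cocharacter. So the Lie
algebra $\mathfrak h$ of $\mathsf H^\C$ contains a semisimple element $h$
with eigenvalues $1,-1,0,\dots,0$ on a fibre $W'_x$. This representation is
isotypic by Lemma \ref{isotypic}. The eigenvalue $1$ is simple, so it is
irreducible.

Write $W'_x=\C e_+\oplus W_0\oplus\C e_-$ for the eigenspaces of $h$. If
$W_0=0$, irreducibility gives $\mathfrak h=\mathfrak{sl}_2$. Otherwise, grade
$\mathfrak h\subset\mathfrak{sp}(W'_x)=S^2W'_x$ by ${\rm ad}\,h$. Its parts
of degree $\pm1$ are $e_\pm\cdot A_\pm$, for subspaces $A_\pm\subset W_0$. By
the Poincar\'e--Birkhoff--Witt theorem, the submodule generated by $e_+$ lies
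in $\C e_+\oplus A_-\oplus\C e_-$. So $A_-=W_0$, and likewise $A_+=W_0$. The
subalgebra generated by $e_\pm\cdot W_0$ contains $e_\pm^2$ and is normalized
by the degree zero part of $\mathfrak{sp}(W'_x)$. It is thus a non-zero ideal
of this simple algebra, and $\mathfrak h=\mathfrak{sp}(W'_x)$.

Hence $\mathsf H=Sp(m-1)$. A dense connected Lie subgroup of a compact
semisimple group is the whole group, so the restricted holonomy group is
$Sp(m-1)$. The full holonomy group lies in $Sp(m-1)$ by Theorem \ref{BFGV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(iii)]
Suppose that the universal cover $\widetilde\M$ is a non-trivial product of
hyperhermitian manifolds. The tangent bundles of the factors are parallel and
quaternionic. By (ii), $\widetilde\M=M_0\times M'$, where $M_0$ has dimension
$4$ and trivial holonomy, and $M'$ is strong HKT of dimension $4m-4$ with
holonomy $Sp(m-1)$.

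The simply connected 4-manifold $M_0$ is parallelizable. It is not compact,
since otherwise its Euler characteristic would be positive. A product of two
non-compact connected manifolds has one end, while $\widetilde\M$ has two
ends because $\pi_1(\M)\cong\Z\oplus\Z_k$. So $M'$ is compact, and it is
hyperk\"ahler by Theorem \ref{BFGV}(i). A compact simply connected Ricci-flat
manifold has no non-zero Killing fields. Hence every Killing field on
$\widetilde\M$ is tangent to $M_0$, and $Sp(1)$ acts trivially on the factor
$M'$. This is impossible, since it rotates the complex structures.

If the torsion were parallel, Theorem \ref{BFGV}(ii) would now make
$\widetilde\M$ either compact or Bismut-flat. The first is excluded because
$\pi_1(\M)$ is infinite, and the second by (ii).
\end{proof}

\end{document}
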